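# Tame and wild degree functions: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Daigle's theorem that four classes of degree functions are tame. It combines one logarithmic-derivative computation with expansions free of cancellation. We also obtain Daigle's wild degree functions with nonnegative values from one inequality for power series. This removes his uncountability hypothesis and leads to a determination of the fields $K$ of characteristic zero for which $K[X,Y]$ has such a function.

## 1. Introduction

All fields have characteristic zero, and $0\in\mathbb N$. Let $B$ be a domain containing a field $k$, and let $G$ be a totally ordered abelian group. A *degree function* is a map $\deg:B\to G\cup\{-\infty\}$ such that
$$\deg b=-\infty\iff b=0,\qquad \deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\le\max(\deg a,\deg b).$$
By its *values* we mean its values on nonzero elements. If one term of a sum has larger degree than all the others, the sum has that degree. We write $\operatorname{Gr}B$ for the associated graded ring and $\operatorname{gr}b$ for the leading form of $b$.

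Degree functions and derivations extend uniquely to $L=\operatorname{Frac}B$. For a derivation $D$ of $B$ and $b\in L^*$, put
$$\delta(b)=\deg Db-\deg b=\deg(Db/b).$$
If $\delta$ has a maximum on $B\setminus\{0\}$, that maximum is the *degree* $\deg D$. The degree function is *tame over $k$* if every $k$-derivation of $B$ has a degree, and *wild* otherwise.

The main theorem is [D, Theorem 1.7]. We use the numbering of the arXiv version of [D].

**Theorem A (Daigle).** *Put $R=\{b\in B:\deg b\le0\}$. Then $\deg$ is tame over $k$ in each of the following cases.*

- **(a)** *$B$ is a finitely generated $k$-algebra and $\deg$ is determined by a $G$-grading of $B$.*
- **(b)** *$\operatorname{Gr}B$ is a finitely generated $k$-algebra and the set of values of $\deg$ is well-ordered.*
- **(c)** *$\operatorname{trdeg}_kB<\infty$, the values of $\deg$ lie in $\mathbb N$, and $L$ is a function field in one variable over $\operatorname{Frac}R$.*
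- **(d)** *$\operatorname{trdeg}_kB<\infty$ and $\deg b=\max\{n:\Delta^nb\neq0\}$ for a locally nilpotent derivation $\Delta$ of $B$.*

The other half of [D] constructs wild degree functions, and we reprove those results too. A *function field* is a finitely generated extension of positive transcendence degree. Let $\operatorname{wt}$ be the weighted degree on polynomials in $X,Y$ with $\operatorname{wt}X=2$ and $\operatorname{wt}Y=3$.

**Theorem B.** *Let $k$ be any field of characteristic zero.*

1. *$k[X,Y]$ has a $\mathbb Z$-valued degree function, zero on $k^*$, with associated graded ring $k[t,t^{-1}]$, for which no nonzero $k$-derivation has a degree.*
2. *Let $A$ be a domain whose fraction field $K$ satisfies $[\overline K:K]=\infty$. Then $A[X,Y]$ has an $\mathbb N$-valued degree function, zero on $A\setminus\{0\}$, for which $\partial/\partial Y$ has no degree. This applies whenever $K$ is a function field over $k$, and in particular to $k[X,Y,Z]$. It also applies to $\mathbb Q[X,Y]$.*
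3. *Let $k_0=k$, let $k_1$ be a function field over $k_0$, let $k_2=\overline{k_1}$, and put $B_i=k_i[X,Y]$. There is a $\mathbb Z$-valued degree function on $B_2$, zero on $k_2^*$, whose restrictions have the following properties.*
   - *It equals $\operatorname{wt}$ on $B_0$ and is $\mathbb N$-valued on $B_1$.*
   - *On $B_1$ and on $B_2$ it is not determined by a grading.*
   - *$\operatorname{Gr}B_i$ is finitely generated over $k_i$ for $i=0,2$, but not for $i=1$.*
   - *$\partial/\partial Y$ has a degree on $B_0$, but not on $B_1$ or $B_2$.*
4. *$\mathbb C[X,Y]$ has two $\mathbb Z$-valued degree functions, zero on $\mathbb C^*$ and equal to $\operatorname{wt}$ on $\mathbb Q[X,Y]$, one tame and the other wild over $\mathbb C$.*

### Previous work

Parts (1) and (4) of Theorem B are [D, 1.2 and 1.6]. Part (3), and part (2) for function fields over $k$, are proved in [D, 1.3–1.5 and 3.8] for *uncountable* $k$, up to renaming variables.

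Theorem A(a) is classical. Case (d), due to Daigle, first appeared in [F, Theorem 2.11]. Gupta and Sen [GS] extended Daigle's tameness results to arbitrary characteristic. I have seen only the abstract of [GS], so the detailed comparison below is with [D].

There are also related boundedness results in valuation theory. Bonnet [B, Lemma 3.2] treats divisors at infinity on a normal projective model over an algebraically closed field. By [ADH, 6.3.10], the bound $\delta\le0$ passes to algebraic extensions of valued differential fields of residue characteristic zero. Our proofs of Theorems A and B use neither result.

### What is new

**The proof of Theorem A.** Daigle proves (b) by developing a calculus of "subpairs" of $(B,\operatorname{Gr}B)$ and then arguing with a minimal counterexample [D, 4.15–4.23]. For (c), he localizes and applies that machinery together with two structure theorems [D, 4.24]:

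- valuations of a one-variable function field are discrete, with finite residue extension;
- subalgebras of a one-dimensional affine domain are finitely generated.

We need none of this. In each case we expand the elements of $B$ without cancellation, and one lemma then bounds all derivations. In the hardest case, (c), the expansion comes from choosing a basis greedily. The function-field hypothesis serves only to make $[L:(\operatorname{Frac}R)(x)]$ finite for an element $x$ of positive degree.

**The wild examples.** The construction in [D, §3] uses an uncountable family of independent square roots, generic series in infinitely many indeterminates, an inductive specialization avoiding countable sets, and an expansion in iterated quadratic polynomials. We keep Daigle's substitution $X=t^{-2}$, $Y=t^{-3}w(t)$. We show that *any* series $w$ works, provided each coefficient is algebraic and lies outside the field generated by the earlier ones. The resulting hypothesis $[\overline K:K]=\infty$ is optimal (§4).

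**Borrowed ideas.** The expansions in (a) and (d) are the standard ones. The reduction in (b) is subduction, as for subalgebra and Khovanskii bases [RS, KM]. The greedy basis in (c) is modelled on the normal bases of Dedekind and Weber [DW]. Lemma 2 uses the Newton–Puiseux substitution; see [CK] for related work on series and valuations over nonclosed fields. The proof of Theorem B(1) is Daigle's limit argument, shortened and applied to an explicit series.

## 2. Proof of Theorem A

**Lemma 1.** *Let $F$ be a field with $k\subseteq F\subseteq L$ and $\deg=0$ on $F^*$. Let $S\subseteq B\setminus\{0\}$ be a finite nonempty set containing a transcendence basis of $F/k$. Call $c\prod_{s\in S}s^{n_s}$, with $c\in F^*$ and $n_s\in\mathbb N$, a monomial. Suppose that*
$$\text{every nonzero } b\in B \text{ is a finite sum of monomials of degree at most } \deg b. \tag{$*$}$$
*Then $\deg D=\max_{s\in S}\delta(s)$ for every $k$-derivation $D$ of $B$.*

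*Proof.* Let $M=\max_{s\in S}\delta(s)$, and let $V\subseteq L$ be the $F$-span of the elements $Ds/s$ for $s\in S$. Every element of $V$ has degree at most $M$.

The derivation $F\to L/V$ induced by $D$ vanishes on $k$ and on a transcendence basis. Since the characteristic is zero, it vanishes identically, so $D(F)\subseteq V$. Every monomial $\mu=c\prod s^{n_s}$ therefore satisfies
$$\frac{D\mu}{\mu}=\frac{Dc}{c}+\sum_{s\in S} n_s\frac{Ds}{s}\in V,$$
and hence $\deg D\mu\le M+\deg\mu$. By $(*)$, $\deg Db\le M+\deg b$ for all $b\in B$. Equality holds for some $b\in S$. ∎

It remains to choose $F$ and $S$ in each case.

In (b), (c) and (d) the values are well-ordered. No value is negative, since its multiples would decrease forever. Thus units of $B$ have degree $0$, we have $k\subseteq R$, and $\deg$ vanishes on $(\operatorname{Frac}R)^*$. In (c) and (d), fix a finite transcendence basis $T\subseteq R$ of $\operatorname{Frac}R$ over $k$.

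**Case (a).** Units of $B$ are homogeneous, as one sees by comparing highest and lowest components in $uv=1$. Applying this to $\lambda$ and $1+\lambda$ shows that every $\lambda\in k^*$ is homogeneous of degree $0$.

Take $F=k$ and let $S$ be a finite set of homogeneous generators. Write $b$ as a sum of monomials. These are homogeneous, so those of degree greater than $\deg b$ add up to zero. Deleting them gives $(*)$.

**Case (b).** Take $F=k$ and choose $S$ so that the $\operatorname{gr}s$ generate $\operatorname{Gr}B$. For $b\ne0$, write $\operatorname{gr}b$ as a sum of terms $c\prod(\operatorname{gr}s)^{n_s}$, each of degree $\deg b$. Subtracting the corresponding monomials from $b$ lowers its degree. By well-ordering, repeating this reaches $0$ in finitely many steps, which gives $(*)$.

**Case (c).** Take $F=\operatorname{Frac}R$. Since $L\ne F$, some $x\in B$ has positive degree. Its powers have distinct degrees, so $x$ is transcendental over $F$, and $[L:F(x)]$ is finite.

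Put $V_0=0$. As long as $B\not\subseteq V_{j-1}$, choose
$$b_j\in B\setminus V_{j-1}\ \text{ of least degree},\qquad V_j=V_{j-1}+F[x]\,b_j .$$
Then $\deg b_1\le\deg b_2\le\cdots$.

*Claim. The degree of a finite sum $\sum_{j,n}c_{jn}x^nb_j$, with $c_{jn}\in F$, is the largest degree of its terms.*

Terms of lower degree do not matter, so it suffices to treat a nonempty sum whose terms all have the same degree $e\in\mathbb N$. Each $j$ then occurs at most once. After clearing denominators, the sum is
$$\sigma=\sum_{j\in J}c_jx^{n_j}b_j,\qquad c_j\in R\setminus\{0\}.$$
Let $l=\max J$. For $j\in J$ we have $\deg b_j\le\deg b_l$, hence $n_j\ge n_l$. So $\sigma/x^{n_l}$ lies in $B$. It is congruent to $c_lb_l$ modulo $V_{l-1}$, so it lies outside $V_{l-1}$. By the choice of $b_l$, its degree is at least $\deg b_l$. Thus $\deg\sigma\ge e$, which proves the claim.

By the claim, the $b_j$ are linearly independent over $F[x]$, hence over $F(x)$. The construction therefore stops at some $m\le[L:F(x)]$, with $B\subseteq V_m$. The claim now gives $(*)$ for $S=T\cup\{x,b_1,\dots,b_m\}$.

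**Case (d).** Here $R=\ker\Delta$. Take $F=\operatorname{Frac}R$. If $\Delta=0$, then $B\subseteq F$ and $S=T\cup\{1\}$ works.

Otherwise, applying a suitable power of $\Delta$ to an element outside $R$ gives $x\in B$ of degree $1$. Put $a=\Delta x\in R\setminus\{0\}$. If $\deg b=n\ge1$, then $\Delta^nb\in R$, and $\Delta^n$ kills
$$n!\,a^nb-(\Delta^nb)\,x^n .$$
Induction on $n$ gives $B\subseteq F[x]$. The terms of a polynomial in $x$ have distinct degrees, so $(*)$ holds for $S=T\cup\{x\}$.

This proves Theorem A. ∎

**Remark.** The proof also gives the explicit formula $\deg D=\max_{s\in S}\delta(s)$, with $S$ independent of $D$. Case (c) works unchanged for any well-ordered set of values, as in [D, 4.24]. The relative tameness statements [D, 4.6 and 4.21], over a subring $A$ of the degree-zero ring, follow in the same way. Replace $k$ by $\operatorname{Frac}A$ in Lemma 1, whose proof does not use $k\subseteq B$. Then run (a) or (b) with coefficients in the degree-zero ring, taking $F$ to be its fraction field.

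## 3. Proof of Theorem B

On Laurent series in $t$ we use the degree function $\deg=-\operatorname{ord}_t$.

Let $K$ be a field. Call $w=\sum_{j\ge0}a_jt^j\in\overline K[[t]]$ *admissible over $K$* if
$$a_j\notin K(a_0,\dots,a_{j-1})\qquad\text{for all }j\ge0 .$$
In particular $a_0\notin K$, and every $a_j$ is nonzero. If $[\overline K:K]=\infty$, admissible series exist, with any prescribed $a_0\in\overline K\setminus K$.

**Lemma 2.** *Let $w$ be admissible over $K$, and let $g\in K[t,W]$. If $g(0,W)$ is a nonzero polynomial of degree $n$, then $\operatorname{ord}g(t,w)\le n$.*

*Proof.* We use induction on $n$, for all $K$ simultaneously. Let $m$ be the multiplicity of $a_0$ as a root of $g(0,W)$. If $m=0$, the order is $0$. Otherwise $2m\le n$, because $a_0$ has a different conjugate over $K$, which is a root of the same multiplicity.

Write $g(t,a_0+W)=\sum c_{ij}t^iW^j$, and let $r=\min\{i+j:c_{ij}\ne0\}$. Since $c_{0m}\neq0$, we have $r\le m$. Then
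$$g(t,a_0+tW)=t^rg_1(t,W),\qquad g_1\in K(a_0)[t,W],$$
where $g_1(0,W)=\sum_{i+j=r}c_{ij}W^j$ is nonzero of degree at most $r<n$.

Now $w=a_0+tw_1$ with $w_1$ admissible over $K(a_0)$. By induction,
$$\operatorname{ord}g(t,w)=r+\operatorname{ord}g_1(t,w_1)\le2r\le n.\qquad∎$$

**Proposition 3.** *Let $w$ be admissible over $K$, and put $x=t^{-2}$ and $y=t^{-3}w$. Then $\deg f=-\operatorname{ord}f(x,y)$ defines a degree function on $\overline K[X,Y]$, zero on $\overline K^*$, with the following properties.*

- **(i)** *$\deg f\ge\frac23\operatorname{wt}f\ge0$ for all nonzero $f\in K[X,Y]$.*
- **(ii)** *For each $n\ge1$ there is a nonzero $f_n\in K[X,Y]$ with $\deg(\partial f_n/\partial Y)-\deg f_n=n-3$.*

*Proof.* (i) Let $N=\operatorname{wt}f$, and let $h$ be the homogeneous part of $f$ of weight $N$. Put
$$g(t,W)=t^Nf(t^{-2},t^{-3}W)\in K[t,W].$$
Then $g(0,W)=h(1,W)$ is nonzero of degree at most $N/3$. By Lemma 2,
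$$\deg f=N-\operatorname{ord}g(t,w)\ge 2N/3.$$
In particular $f(x,y)\neq0$. So $x,y$ are algebraically independent over $K$, hence over $\overline K$, and $\deg$ is a degree function on $\overline K[X,Y]$.

(ii) Let $y_n=\sum_{j<n}a_jt^{j-3}$, and let $E/K$ be a finite Galois extension containing $a_0,\dots,a_{n-1}$. The group generated by $\operatorname{Gal}(E/K)$ and $t\mapsto-t$ acts on $E[t,t^{-1}]$ with fixed ring $K[x,x^{-1}]$. Let $\Omega$ be the orbit of $y_n$. For large $e$ there is then $f_n\in K[X,Y]$ with
$$f_n(x,Y)=x^e\prod_{\rho\in\Omega}(Y-\rho),\qquad\text{so that}\qquad \frac{\partial f_n/\partial Y}{f_n}(x,y)=\sum_{\rho\in\Omega}\frac1{y-\rho}.$$
We have $\operatorname{ord}(y-y_n)=n-3$. For every other $\rho\in\Omega$, the difference $y_n-\rho$ is nonzero and involves only exponents below $n-3$, so $\operatorname{ord}(y-\rho)<n-3$. Thus one term of the sum has degree $n-3$, and all the others have smaller degree. ∎

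**Proof of B(2).** Restrict the function of Proposition 3 to $A[X,Y]$, and multiply each $f_n$ by a nonzero element of $A$ to clear denominators.

Suppose $K$ is a function field over $k$, with transcendence basis $u_1,\dots,u_r$. By Eisenstein's criterion, $u_1^{1/m}$ has degree $m$ over $k(u_1,\dots,u_r)$. Since $K$ is finite over that field, these roots have unbounded degree over $K$, and $[\overline K:K]=\infty$. For $k[X,Y,Z]$ take $A=k[Z]$. ∎

**Proof of B(3).** Apply Proposition 3 with $K=k_1$, taking for $a_0$ one of the roots $u_1^{1/m}$ outside $k_1$. The resulting function is $\mathbb N$-valued on $B_1$, and $\partial/\partial Y$ has no degree on $B_1$ or $B_2$. By Theorem A(a), the function is not determined by a grading on either ring. By Theorem A(b), $\operatorname{Gr}B_1$ is not finitely generated over $k_1$.

For nonzero $f\in B_0$, with $N$ and $h$ as above, the coefficient of $t^{-N}$ in $f(x,y)$ is $h(1,a_0)$. This is nonzero because $a_0$ is transcendental over $k_0$. So $\deg=\operatorname{wt}$ on $B_0$. Hence $\operatorname{Gr}B_0\cong B_0$, and $\partial/\partial Y$ has degree $-3$ there.

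Finally, taking initial terms identifies $\operatorname{Gr}B_2$ with the $k_2$-span of the powers $t^{-d}$, where $d$ runs through the values of $\deg$ on $B_2$. These values form a submonoid of $\mathbb Z$ containing $2$ and $3$. It must be $\mathbb N\setminus\{1\}$, $\mathbb N$ or $\mathbb Z$, and each of these is finitely generated. ∎

**Proof of B(4).** Let $U$ be a transcendence basis of $\mathbb C/\mathbb Q$, and let $u\in U$. Part (3), with $k_0=\mathbb Q(U\setminus\{u\})$, $k_1=\mathbb Q(U)$ and $k_2=\mathbb C$, gives the wild function. The tame one is $\operatorname{wt}$. ∎

**Proof of B(1).** Put $x=t^{-1}$ and $y=\sin t\in\mathbb Q[[t]]$. These are algebraically independent over $\mathbb Q$. Otherwise $P(t,\sin t)=0$ for some $P\in\mathbb Q[t,Y]$ not divisible by $Y$, and the nonzero polynomial $P(t,0)$ would vanish on $\pi\mathbb Z$. They remain independent over $k$, as one sees by expanding the coefficients of a relation in a $\mathbb Q$-basis of $k$.

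Give $B=k[x,y]\subseteq k((t))$ the degree function $-\operatorname{ord}$. The initial terms of $x$ and $y$ are $t^{-1}$ and $t$, so $\operatorname{Gr}B\cong k[t,t^{-1}]$.

Suppose a nonzero $k$-derivation $D$ has degree $M$. Since $\delta(a/b)\le\max(\delta(a),\delta(b))$, we have $\delta\le M$ on all of $k(x,y)^*$. For the Taylor polynomials $p_n\in k[t]$ of $\sin t$, this gives
$$\operatorname{ord}(Dy-p_n'\,Dt)=\operatorname{ord}D(y-p_n)\ge\operatorname{ord}(y-p_n)-M\longrightarrow\infty .$$
Hence $Dy=(\cos t)\,Dt$. But $\cos t\notin k(x,y)$, because $1-y^2$ is not a square in that field. So $Dt=Dy=0$, and $D=0$, a contradiction. ∎

## 4. The hypothesis on the field is optimal

This section is a complement and is not used above.

**Proposition 4.** *$K[X,Y]$ has an $\mathbb N$-valued degree function that is wild over $K$ if and only if $[\overline K:K]=\infty$.*

We use a theorem of Zariski [ZS, Chapter VI, §14, Theorem 31]. It says that if $L/K$ is a function field of transcendence degree $r$, and $\mathcal O\supseteq K$ is a valuation ring of $L$ whose residue field has transcendence degree $r-1$ over $K$, then $\mathcal O$ is a localization of a finitely generated $K$-algebra.

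*Proof.* One direction is Theorem B(2). Conversely, let $q=[\overline K:K]$ be finite, and let $\deg$ be $\mathbb N$-valued on $B=K[X,Y]$. If all values are $0$, tameness is clear. Otherwise $\mathcal O=\{b\in L:\deg b\le0\}$ is a discrete valuation ring containing $K$. Its residue field $\kappa$ has transcendence degree at most $1$ over $K$.

Suppose $\kappa$ is algebraic over $K$. Division by a fixed element of the relevant degree embeds each nonzero component of $\operatorname{Gr}B$ in $\kappa$. Hence
$$\dim_K\{b\in B:\deg b\le n\}\le q(n+1).$$
But this space contains every $X^iY^j$ with $(i+j)\max(\deg X,\deg Y)\le n$, so its dimension grows at least quadratically. This is a contradiction.

So Zariski's theorem applies. Given a $K$-derivation $D$, choose $h\in L^*$ such that $hD$ maps the finitely many algebra generators into $\mathcal O$. By the product and quotient rules, $hD(\mathcal O)\subseteq\mathcal O$. Fix a uniformizer $\pi$, and write any $b\in L^*$ as $u\pi^n$ with $u\in\mathcal O^*$. Then
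$$h\,\frac{Db}{b}=\frac{hDu}{u}+n\,\frac{hD\pi}{\pi}\in\pi^{-1}\mathcal O,$$
as in [B, Lemma 3.2]. Thus $\delta$ is bounded above. It takes values in $\mathbb Z\cup\{-\infty\}$, so it has a maximum on $B\setminus\{0\}$. ∎

In particular, $\mathbb N$-valued wild degree functions exist on $\mathbb Q[X,Y]$ and $\mathbb C[X,Y,Z]$, but not on $\mathbb R[X,Y]$ or $\mathbb C[X,Y]$.
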